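\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sL}{\mathtt{L}}
\newcommand{\sC}{\mathtt{C}}
\newcommand{\sD}{\mathtt{D}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\LCR}{\mathsf{LCR}}
\newcommand{\LCL}{\mathsf{LCL}}
\newcommand{\CYC}{\mathsf{CYC}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\Post}{Post}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\problem}[3]{\par\medskip\noindent
\fbox{\parbox{0.97\textwidth}{\emph{#1}\\
\textbf{Input:} #2\\ \textbf{Question:} #3}}\par\medskip}

\title{A Short Proof of the Complexity Bounds\\ for Liveness in Leader Contributor Systems}
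\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a leader with $\sL$ states that shares a register over $\sD$ values with arbitrarily many contributors, each with $\sC$ states.
Chini, Meyer, and Saivasan proved that reachability and liveness in such systems can be decided in time $(\sL+\sD)^{\bigO(\sL+\sD)}$, up to a polynomial factor.
They also proved that liveness can be decided in time $\bigO^*(2^{\sC})$ and that cycles can be detected in polynomial time.

We give a short, self-contained proof of these results.
Their witnesses and dynamic programming are replaced by a plain graph search with one closure rule.
The search meets both exponential bounds at once, because the set of contributor states it carries is determined by the first visits to leader states.
The argument also removes $\sD$ from the exponent: both problems are solvable in time $(\sL+\sD)^{\bigO(\sL)}\cdot\sC^2$.
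\end{abstract}

\section{Introduction}

We revisit the fine-grained complexity of liveness verification in the leader contributor model~\cite{Hague,EGM}.
Here, a finite-state leader shares a register with an unknown number of copies of a finite-state contributor.
Reachability asks whether the leader can get to a final state, and liveness asks whether it can be in one infinitely often.
Both problems are $\mathsf{NP}$-complete~\cite{EGM,DEGM}.
This raises the question of how the running time depends on the number $\sL$ of leader states, the number $\sC$ of contributor states, and the number $\sD$ of data values.

Chini, Meyer, and Saivasan~\cite{Live} answered the question.
Their main result is an algorithm for reachability and liveness that runs in time $(\sL+\sD)^{\bigO(\sL+\sD)}$, up to a polynomial factor.
They also obtain an $\bigO^*(2^{\sC})$ algorithm for liveness.
Under the exponential time hypothesis, both bounds are tight up to constant factors in the exponent~\cite{Safe}.
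The bulk of their proof concerns reachability.
It encodes computations as witnesses annotated with first writes, and shows that validity of witnesses is compatible with repeated concatenation and shrinking.
This supports a dynamic programming over short witnesses.

Our proof needs none of these notions.
We start from the standard abstraction, which records the leader state, the memory value, and the set $S$ of contributor states seen so far.
We add one rule: before each write, enlarge $S$ by everything the contributors can reach while the leader runs around its current strongly connected component.
Suppose the search arrives at a leader state where it has applied the rule before.
Then the last stretch of its path lies on a cycle, so the most recent application of the rule has already accounted for that stretch.
It follows that $S$ is determined by at most $\sL$ first visits, each described by a state and a value.
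For a given leader state and memory value, the search thus meets at most $(\sL\sD+1)^{\sL}$ sets.
Trivially, it meets at most $2^{\sC}$ sets, so one algorithm gives both bounds.

Liveness also requires a cycle detection.
We keep the greatest fixed point approach of~\cite{Live}, but run it on the graph that we already use for reachability.
Building a cycle from the fixed point then comes down to one observation: while the memory holds $b$, a contributor can read or write $b$ without affecting anyone else.

The only external result we use is that strongly connected components can be computed in linear time~\cite{Tarjan}.

\paragraph{Related Work.}
The model is due to Hague~\cite{Hague}.
Duplicating contributors at will is the copycat lemma of Esparza, Ganty, and Majumdar~\cite{EGM}.
The abstraction by growing sets of contributor states appears in the work of Durand-Gasselin et al.~\cite{DEGM} and underlies the $\bigO^*(2^{\sC})$ reachability algorithm of Chini, Meyer, and Saivasan~\cite{Safe}.
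The latter paper already treats loops of the leader as an unlimited supply of writes, and has a variant of its witnesses built from strongly connected components.
Waldburger~\cite{Waldburger} exploits, in a leaderless setting, that a write erases the content of a single register.

From~\cite{Live} we take the notions of interface and saturated cycle, the fixed point over components of the contributor, and the idea of moving contributors one position along cycles.
Sections~\ref{sec:interfaces} and~\ref{sec:cycles} are streamlined versions of the arguments given there.
A related fixed point solves liveness in broadcast networks~\cite{Broadcast}; see~\cite{Thesis} for the wider programme.
Our main contribution is the search of Section~\ref{sec:reach} and the count in Lemma~\ref{lem:count}.
We are not aware of an earlier statement of the resulting bound $(\sL+\sD)^{\bigO(\sL)}\cdot\sC^2$.

\section{Leader Contributor Systems and the Leader Graph}
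\label{sec:prelim}

We recall the model and the two problems as formulated in~\cite{Live}, and then define the graph on which both of our algorithms work.

\paragraph{Systems.}
A \emph{leader contributor system} consists of a finite domain $D$, an initial value $a^0\in D$, and two finite automata.
These are the leader $P_L$ and the contributor $P_C$, with state sets $Q_L,Q_C$ and initial states $q^0_L,q^0_C$.
Each transition is labeled by a write $!b$, a read $?b$, or $\varepsilon$, where $b\in D$.
We set $\sL=|Q_L|$, $\sC=|Q_C|$, and $\sD=|D|$.

A \emph{configuration} consists of a leader state, a memory value, and a vector of contributor states of any finite length.
In a \emph{step}, one thread takes a transition from its current state.
A read $?b$ requires the memory to hold $b$, a write $!b$ sets it to $b$, and only writes change it.
A \emph{computation} is a sequence of consecutive steps.
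It is \emph{initialized} if it starts with memory $a^0$ and all threads in their initial states.
Configurations on initialized computations are \emph{reachable}.

Call a transition a \emph{$b$-transition} if its label is $?b$, $!b$, or $\varepsilon$.
For $\Gamma\subseteq D$, a \emph{$\Gamma$-transition} is a $b$-transition for some $b\in\Gamma$.
Two facts are immediate from the semantics.
\begin{itemize}
\item[(F1)] A step after which the memory holds $b$ uses a $b$-transition.
\item[(F2)] If the memory holds $b$, any thread can take any $b$-transition from its current state, and the memory holds $b$ afterwards.
\end{itemize}

\paragraph{Reachability and Liveness.}
The two problems have the same input.
\problem{Leader Contributor Reachability ($\LCR$) and Liveness ($\LCL$)}
{A leader contributor system and a set $F\subseteq Q_L$.}
{For $\LCR$, does some reachable configuration have its leader state in $F$? For $\LCL$, does some infinite initialized computation have the leader state in $F$ infinitely often?}

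\paragraph{The Leader Graph.}
Let $T$ be a set of contributor transitions.
The directed graph $G(T)$ has the vertex set $Q_L\cup(Q_L\times D)$.
A vertex $(q,b)$ has \emph{value} $b$.
A vertex $q\in Q_L$ is called a \emph{hub} and has no value.
It stands for the moment before a write, when the content of the memory no longer matters.
There are four kinds of edges, and parallel edges are kept apart:
\begin{itemize}
\item[(E1)] $(q,b)\to q$, for all $q$ and $b$;
\item[(E2)] $(q,b)\to(q',b)$, for each leader transition from $q$ to $q'$ labeled $?b$ or $\varepsilon$;
\item[(E3)] $q\to(q',b)$, for each leader transition from $q$ to $q'$ labeled $!b$;
\item[(E4)] $q\to(q,b)$, for all $q$ and all $b$ such that $T$ contains a transition labeled $!b$.
\end{itemize}
We write $\Val(v,T)$ for the set of values that occur in the strongly connected component (SCC) of the vertex $v$ in $G(T)$.
Both $G(T)$ and $\Val(v,T)$ grow with $T$.

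A computation whose contributor steps use only transitions from $T$ \emph{induces} a walk in $G(T)$.
A write becomes an edge (E1) followed by an edge (E3) or (E4), any other leader step becomes an edge (E2), and the remaining contributor steps are dropped.
The values on this walk are exactly the memory values of the computation.

Conversely, say that a configuration \emph{matches} the hub $q$ if its leader state is $q$, and that it matches $(q,b)$ if moreover its memory holds $b$.
An edge can be \emph{executed} from a configuration matching its source, which results in one matching its target.
This takes no step for (E1) and one leader step for (E2) and (E3).
For (E4) it takes one contributor step, and requires a contributor that is ready to write $b$.

\paragraph{Running Times.}
Let $n=\sD\cdot(\sL^2+\sC^2)$.
Both automata and all graphs $G(T)$ have size $\bigO(n)$.
By~\cite{Tarjan}, their SCCs, and hence each set $\Val(v,T)$, can be computed in time $\bigO(n)$.

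\section{Reducing Liveness to Interfaces}
\label{sec:interfaces}

Our goal is the following theorem.
Throughout, let $M=\min\{(\sL\sD+1)^{\sL},\,2^{\sC}\}$.

\begin{theorem}\label{thm:main}
$\LCR$ and $\LCL$ can be solved in time $\bigO(M\cdot\sL\cdot\sD^3\cdot(\sL^2+\sC^2))$.
\end{theorem}

As in~\cite{Live}, prefixes and cycles are found separately and joined at an \emph{interface}, a triple $(S,q,a)$ with $S\subseteq Q_C$, $q\in Q_L$, and $a\in D$.
For the prefixes, we need a set of interfaces that accounts for all initialized computations.

\begin{definition}\label{def:cover}
Let $v$ be a vertex of the leader graph and $S\subseteq Q_C$.
The pair $(v,S)$ is \emph{attainable} if, for every $N$, some reachable configuration matches $v$ and has at least $N$ contributors in each state of $S$.
A set $\mathcal I$ of interfaces is a \emph{cover} if it has the following properties.
\begin{itemize}
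\item[(C1)] For each finite initialized computation that ends with leader state $q$ and memory $a$, there is $(S,q,a)\in\mathcal I$ such that $S$ contains all contributor states occurring in the computation.
\item[(C2)] For each $(S,q,a)\in\mathcal I$, the pair $((q,a),S)$ is attainable.
\end{itemize}
\end{definition}

A \emph{saturated cycle at $(S,q,a)$} is a computation with at least one step that leads from a configuration $c$ back to $c$, where $c$ matches $(q,a)$, the set of contributor states in $c$ is $S$, and no contributor ever leaves $S$.
\problem{Saturated Cycle ($\CYC$)}
{A leader contributor system and an interface $I$.}
{Does a saturated cycle at $I$ exist?}

The next lemma joins the two parts.
Its routine proof is in Appendix~\ref{app:interfaces}.

\begin{lemma}\label{lem:join}
Let $\mathcal I$ be a cover, and let $\mathcal I_F$ consist of its interfaces with leader state in $F$.
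The answer to $\LCR$ is yes if and only if $\mathcal I_F\neq\emptyset$.
The answer to $\LCL$ is yes if and only if there is a saturated cycle at some interface in $\mathcal I_F$.
\end{lemma}

So $\LCL$ costs the computation of a cover plus one call to $\CYC$ per interface, which is the composition principle of~\cite[Theorem~1]{Live}.
Sections~\ref{sec:reach} and~\ref{sec:cycles} supply the two algorithms.

\begin{theorem}\label{thm:cover}
A cover with at most $M\sL\sD$ interfaces can be computed in time $\bigO(M\sL\sD^2 n)$.
\end{theorem}

\begin{theorem}\label{thm:cyc}
$\CYC$ can be solved in time $\bigO(\sD n)=\bigO(\sD^2\cdot(\sL^2+\sC^2))$.
\end{theorem}

With Lemma~\ref{lem:join}, these give a total time of $\bigO(M\sL\sD^2n)$, which proves Theorem~\ref{thm:main}.
Since $\sL\sD+1\le(\sL+\sD)^2$, we obtain the following bounds for the two parameterizations.

\begin{corollary}\label{cor:bounds}
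$\LCR$ and $\LCL$ can be solved in time $(\sL+\sD)^{\bigO(\sL)}\cdot\sC^2$, and also in time $\bigO(2^{\sC}\cdot\sL\cdot\sD^3\cdot(\sL^2+\sC^2))$.
\end{corollary}

The first bound implies the bound $(\sL+\sD)^{\bigO(\sL+\sD)}$ of~\cite[Theorem~4, Corollary~7]{Live}, where the polynomial dependence on $\sC$ is left implicit.
The second implies the bound $\bigO(2^{\sC}\sL\sD^2(\sL\sC^4+\sD\sC^2+\sL^2\sD^3))$ of~\cite[Corollary~8]{Live}.
Theorem~\ref{thm:cyc} implies the bound $\bigO(\sD^2(\sC^2+\sL^2\sD^2))$ of~\cite[Theorem~6]{Live}.

\section{Reachability by Counting First Visits}
\label{sec:reach}

We prove Theorem~\ref{thm:cover}.
The algorithm walks through the leader graph and carries along a growing set $S$ of contributor states.
In this section, $G(S)$ and $\Val(v,S)$ stand for $G(T)$ and $\Val(v,T)$, where $T$ is the set of contributor transitions with source in $S$.

\subsection{Closing a Set of Contributor States}

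For $\Gamma\subseteq D$, let $\Post_\Gamma(S)$ be the set of contributor states reachable from $S$ by zero or more $\Gamma$-transitions.
We write $\Post_b$ for $\Post_{\{b\}}$.
Call $S$ \emph{closed at} the hub $q$ if
\[
\Post_{\Val(q,S)}(S)=S .
\]
The \emph{closure} $\Cl_q(S)$ is obtained by repeating the assignment $S:=\Post_{\Val(q,S)}(S)$ until nothing changes.
It contains $S$ and is closed at $q$.
If $S$ is already closed at $q$, then $\Cl_q(S)=S$.

The idea is that each value in $\Val(q,S)$ can be put into the memory on a round trip from $q$ to $q$.
Letting the contributors react to these values therefore costs the leader nothing.

\subsection{Algorithm and Correctness}

A \emph{summary} is a pair $(v,S)$ of a vertex and a set of contributor states.
The initial summary is $((q^0_L,a^0),\Post_{a^0}(\{q^0_C\}))$.
For each edge $v\to v'$ of $G(S)$, the summary $(v,S)$ has the \emph{successor} $(v',S')$, where
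\[
S'=\begin{cases}
\Post_b(S) & \text{if $v'$ has value $b$},\\
\Cl_{v'}(S) & \text{if $v'$ is a hub}.
\end{cases}
\]
The algorithm computes the set $R$ of summaries reachable from the initial one by breadth-first search, and returns
\[
\mathcal I=\{(S,q,a)\mid((q,a),S)\in R\}.
\]
The following count is the heart of the proof.

\begin{lemma}\label{lem:count}
For each vertex $v$, there are at most $M$ sets $S$ with $(v,S)\in R$.
\end{lemma}

\begin{proof}
The bound $2^{\sC}$ is trivial.
For the other bound, take a path of summaries from the initial one to $(v,S)$.
Let $(q_1,S_1),\dots,(q_k,S_k)$ be the summaries at hubs along this path, in order, and let $S_0=\{q^0_C\}$.
No edge joins two hubs, and the value changes only by passing through a hub.
Let $b_i$ be the value of the vertices immediately before $q_i$.
Since $\Post_{b_i}$ is idempotent,
\begin{equation}\label{eq:rec}
S_i=\Cl_{q_i}(\Post_{b_i}(S_{i-1}))\qquad(1\le i\le k).
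\end{equation}
Moreover, $S=S_k$ if $v$ is a hub, and $S=\Post_b(S_k)$ if $v$ has value $b$.
So it suffices to count the possibilities for $S_k$.

We claim that $S_i=S_{i-1}$ whenever $q_i=q_j$ for some $j<i$.
Consider the closed walk that the path takes from $q_j$ to $q_i$.
Only edges leaving hubs depend on the current set, and on this walk they are taken with the sets $S_j\subseteq\dots\subseteq S_{i-1}$.
Hence the whole walk lies in $G(S_{i-1})$.
It visits $q_{i-1}$, a vertex of value $b_i$, and $q_i$, so
\[
b_i\in\Val(q_{i-1},S_{i-1})=\Val(q_i,S_{i-1}).
\]
The set $S_{i-1}$ is closed at $q_{i-1}$.
It is therefore fixed by $\Post_{b_i}$ and closed at $q_i$.
Now~\eqref{eq:rec} gives the claim.

By the claim and~\eqref{eq:rec}, the set $S_k$ is determined by the list of those pairs $(q_i,b_i)$ for which $q_i$ is visited for the first time.
The list has at most $\sL$ entries from $Q_L\times D$, and there are at most $(\sL\sD+1)^{\sL}$ such lists.
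\end{proof}

It remains to check correctness and the cost per summary.
Property (C1) holds because the search can follow the walk induced by any initialized computation, and (C2) is a copycat argument.
Both of the following lemmas are proved in Appendix~\ref{app:reach}.

\begin{lemma}\label{lem:correct}
The set $\mathcal I$ is a cover.
\end{lemma}

\begin{lemma}\label{lem:time}
The search spends time $\bigO(\sD n)$ on each summary in $R$.
\end{lemma}

Lemma~\ref{lem:count} gives $|\mathcal I|\le M\sL\sD$ and $|R|\le M\sL(\sD+1)$.
Theorem~\ref{thm:cover} follows.

\section{Detecting Cycles by a Greatest Fixed Point}
\label{sec:cycles}

We prove Theorem~\ref{thm:cyc}.
Fix an interface $I=(S,q,a)$.
We determine exactly which transitions can occur in a saturated cycle at $I$.

\subsection{From Cycles to a Fixed Point}

For $\Gamma\subseteq D$, let $T(\Gamma)$ be the set of contributor transitions that lie on a closed walk of $P_C$ which stays within $S$ and consists of $\Gamma$-transitions.
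Define
\[
\Phi(\Gamma)=\Val((q,a),T(\Gamma)).
\]
Both $T$ and $\Phi$ are monotone.
Hence the sequence $D\supseteq\Phi(D)\supseteq\Phi(\Phi(D))\supseteq\cdots$ stabilizes at a set $\Gamma^*=\Phi(\Gamma^*)$.
Any $\Gamma$ with $\Gamma\subseteq\Phi(\Gamma)$ is, by induction, contained in every term of the sequence, and thus in $\Gamma^*$.

Let $T^*=T(\Gamma^*)$, and let $K$ be the SCC of $(q,a)$ in $G(T^*)$.
The values in $K$ are exactly those in $\Gamma^*$.
Let $U$ consist of $T^*$ and the leader transitions that give rise to an edge inside $K$.

\begin{proposition}\label{prop:cycle}
Every saturated cycle at $I$ uses only transitions from $U$.
If $U\neq\emptyset$, some saturated cycle at $I$ uses all of them.
\end{proposition}

\begin{proof}
Take a saturated cycle at $I$, and let $\Gamma$ be the set of its memory values.
Each contributor stays within $S$, returns to its starting state, and by (F1) takes only $\Gamma$-transitions.
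So all contributor transitions in the cycle belong to $T(\Gamma)$.
The cycle thus induces a closed walk through $(q,a)$ in $G(T(\Gamma))$ that visits every value in $\Gamma$.
This shows $\Gamma\subseteq\Phi(\Gamma)$, and hence $\Gamma\subseteq\Gamma^*$.
Consequently $T(\Gamma)\subseteq T^*$, and the walk lies inside $K$.
This is the first statement.

Now let $U\ne\emptyset$.
Choose a closed walk $\omega$ from $(q,a)$ that traverses every edge inside $K$ (the empty walk if there is none), and let $m$ be its length.
It visits every value in $\Gamma^*$.
Each transition in $T^*$ lies on a closed walk of $P_C$ made of transitions from $T^*$.
For each transition in $T^*$, take $m+1$ copies of such a walk, and call all these copies \emph{rings}.
Put one contributor on each position of each ring; its \emph{task} is the next transition of its ring.
Add one idle contributor in each state of $S$.
With leader state $q$ and memory $a$, this defines a configuration $c$ whose set of contributor states is $S$.

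In a \emph{round}, we execute $\omega$ and let each contributor on a ring perform its task exactly once.
Each traversal of an edge (E4) is served by a different contributor whose task is the required write.
There are enough of them, since each transition in $T^*$ is the task of more than $m$ contributors.
Every remaining task is a $b$-transition for some $b\in\Gamma^*$, and is performed at a moment when $\omega$ is at a vertex of value $b$.
By (F2), this is possible and does not disturb the execution of $\omega$.

A round uses every transition in $U$ and keeps all contributors within $S$.
It restores the leader state and the memory value, and rotates each ring by one position.
Every position is then occupied by one contributor again, so the round can be repeated.
After a positive number of rounds that is divisible by all ring lengths, we are back at $c$.
\end{proof}

\subsection{Computing the Fixed Point}

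By Proposition~\ref{prop:cycle}, the answer to $\CYC$ is yes if and only if $U\neq\emptyset$.
To obtain $T(\Gamma)$, restrict $P_C$ to the $\Gamma$-transitions between states of $S$, and keep those whose two ends lie in the same SCC.
A second SCC computation, in $G(T(\Gamma))$, yields $\Phi(\Gamma)$.
One evaluation of $\Phi$ thus takes time $\bigO(n)$.
At most $\sD+1$ evaluations produce $\Gamma^*$, and with it $T^*$, $K$, and $U$.
This proves Theorem~\ref{thm:cyc}.

If the cycle is required to contain a memory operation, or a step of the leader, one tests instead whether $U$ contains a transition of that kind.

\section{Conclusion}

We proved the bounds of Chini, Meyer, and Saivasan for $\LCR$, $\LCL$, and $\CYC$ with one graph.
Reachability enlarges a set of contributor states along the SCCs of this graph, and cycle detection shrinks a set of values along them.
The count of first visits shows in addition that $\LCR$ and $\LCL$ are solvable in polynomial time for every fixed number of leader states.
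The degree of the polynomial is unlikely to be independent of $\sL$, since $\LCR$ is $\mathsf{W}[1]$-hard in this parameter~\cite{Safe}.

\appendix

\section{Proofs of Section~\ref{sec:interfaces}}
\label{app:interfaces}

\begin{proof}[Proof of Lemma~\ref{lem:join}]
The statement on $\LCR$ is immediate from (C1) and (C2).

Suppose an infinite initialized computation has the leader state in $F$ infinitely often.
Its number of contributors is fixed, so it visits only finitely many configurations.
Hence some configuration with a leader state $q\in F$ and a memory value $a$ occurs twice.
Apply (C1) to the computation up to the second occurrence, and let $(S,q,a)\in\mathcal I_F$ be the resulting interface.
Between the two occurrences, all contributors stay within $S$.
Adding one idle contributor in each state of $S$ turns this part into a saturated cycle at $(S,q,a)$.

Conversely, take a saturated cycle at some $(S,q,a)\in\mathcal I_F$, and let $N$ be its number of contributors.
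By (C2), some reachable configuration matches $(q,a)$ and has at least $N$ contributors in each state of $S$.
From there, the leader and a suitable subset of the contributors can repeat the cycle forever while the others stay idle.
\end{proof}

\section{Proofs of Section~\ref{sec:reach}}
\label{app:reach}

\begin{proof}[Proof of Lemma~\ref{lem:correct}]
\emph{Property (C1).}
We use induction on the length of the computation.
The initial summary handles length zero.
Suppose $((q,a),S)\in R$ handles the computation so far, and consider one more step.
Note that $\Post_a(S)=S$, by the definition of $R$.
\begin{itemize}
\item A leader step induces one or two edges that are present in every leader graph. We follow them, which can only enlarge $S$.
\item A read or an $\varepsilon$-step of a contributor uses an $a$-transition from a state in $S$. Its target is in $\Post_a(S)=S$, so we keep the summary.
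\item Let a contributor write $b$ while moving from $p\in S$ to $p'$. We follow (E1) to $(q,S')$, where $S'\supseteq S$. As $p\in S'$, an edge (E4) leads on to $((q,b),\Post_b(S'))$, and $p'\in\Post_b(S')$.
\end{itemize}

\emph{Property (C2).}
We show that all summaries in $R$ are attainable.
Let $(v,S)$ be attainable.
\begin{itemize}
\item[(a)] \emph{If $v\to v'$ is an edge of $G(S)$, then $(v',S)$ is attainable.}
Start with at least $N+1$ contributors in each state of $S$ and execute the edge.
This moves at most one contributor.
\item[(b)] \emph{If $v$ has value $b$, then $(v,\Post_b(S))$ is attainable.}
Consider a $b$-transition from $p\in S$ to $p'$.
Start with at least $2N$ contributors in each state of $S$, and let $N$ of them take this transition, using (F2).
So $(v,S\cup\{p'\})$ is attainable, and we repeat.
\item[(c)] \emph{If $v$ is a hub, then $(v,\Cl_v(S))$ is attainable.}
Let $\Gamma=\Val(v,S)$ and $b\in\Gamma$.
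Some closed walk from $v$ in $G(S)$ visits a vertex of value $b$, and this walk also exists in $G(X)$ for every $X\supseteq S$.
Following it by (a) and applying (b) on the way shows that $(v,\Post_b(X))$ is attainable whenever $(v,X)$ is.
Finitely many such extensions, with $b$ ranging over $\Gamma$, lead from $S$ to $\Post_\Gamma(S)$.
This is one iteration in the definition of $\Cl_v$, and we repeat.
\end{itemize}
The pair $((q^0_L,a^0),\{q^0_C\})$ is attainable, so by (b) the initial summary is attainable too.
By (a), followed by (b) or (c), so is every successor of an attainable summary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:time}]
One iteration in the computation of $\Cl_q(S)$ takes time $\bigO(n)$.
The sets $\Val(q,S)$ grow from one iteration to the next, and an iteration that uses the same values as the previous one changes nothing.
Hence there are at most $\sD+2$ iterations.

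The successors of a summary $(v,S)$ require the graph $G(S)$, at most one closure, and at most $\sD$ sets $\Post_b(S)$.
Computing these takes time $\bigO(\sD n)$.
We store the summaries found so far in one binary trie per vertex, so a look-up or insertion costs $\bigO(\sC)$.
As there are $\bigO(\sL\sD)$ successors, this adds time $\bigO(\sL\sD\sC)$, which is $\bigO(n)$.
\end{proof}

\end{document}
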